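\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\nuref}{\nu_{\mathrm{ref}}}
\newcommand{\onuref}{\bar\nu_{\mathrm{ref}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the convergence of TAMD]{A short proof of the longtime convergence of temperature-accelerated molecular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

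\begin{abstract}
A short proof is given of the theorem of Stoltz and Vanden-Eijnden that the law of temperature-accelerated molecular dynamics (TAMD), overdamped or inertial, converges exponentially at nearly the rate of the averaged dynamics. The argument combines one energy estimate in the unmodified $L^2$ norm with Duhamel's formula around the force-free dynamics, which is Gaussian. No hypocoercivity theorem is used. The proof also shows that the loss in the rate is at most linear in the ratio of the time scales.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic task in molecular simulation is to compute the free energy
\[
A(z) = -\beta^{-1}\log \int_{\cD_q} \rme^{-\beta U(q,z)}\,dq
\]
of a potential $U:\cD_q\times\cD_z\to\R$ at inverse temperature $\beta>0$. Barriers in $A$ make its exploration slow. Temperature-accelerated molecular dynamics (TAMD)~\cite{MVE06} overcomes them by coupling $z$ to a second heat bath, at inverse temperature $\bar\beta>0$, while the physical variables move faster by a factor $\delta^{-1}$. The overdamped version is
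\begin{equation}
\label{eq:overdamped}
\left\{\begin{aligned}
dq_t &= -\delta^{-1}\nabla_q U(q_t,z_t)\,dt+\sqrt{2(\beta\delta)^{-1}}\,dW_t^q,\\
dz_t &= -\nabla_z U(q_t,z_t)\,dt+\sqrt{2\bar\beta^{-1}}\,dW_t^z,
\end{aligned}\right.
\end{equation}
and the inertial version is
\begin{equation}
\label{eq:inertial}
\left\{\begin{aligned}
dq_t &= \delta^{-1}M^{-1}p_t\,dt,\\
dp_t &= -\delta^{-1}\left(\nabla_q U(q_t,z_t)+\gamma M^{-1}p_t\right)dt+\sqrt{2\gamma(\beta\delta)^{-1}}\,dW_t^p,\\
dz_t &= -\nabla_z U(q_t,z_t)\,dt+\sqrt{2\bar\beta^{-1}}\,dW_t^z.
\end{aligned}\right.
\end{equation}
Here $\gamma>0$, the matrix $M$ is symmetric positive definite, and the Wiener processes are independent. As $\delta\to0$, the slow variable follows on finite time intervals the averaged dynamics
\begin{equation}
\label{eq:limit}
d\bar z_t=-\nabla A(\bar z_t)\,dt+\sqrt{2\bar\beta^{-1}}\,dW^z_t,
\end{equation}
see~\cite{MVE06,Pepin17}. Long times are harder to treat, because the invariant measure is not explicit when $\bar\beta\neq\beta$ and the noise in~\eqref{eq:inertial} is degenerate.

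Stoltz and Vanden-Eijnden~\cite[Theorem~1]{SVE18} proved that both dynamics converge exponentially, at a rate which approaches that of~\eqref{eq:limit}. Their results on the invariant measure and the asymptotic variance are built on this theorem. We know of no other proof of it, although overdamped systems with two temperatures have since been studied with logarithmic Sobolev inequalities~\cite{AMM24}. The proof in~\cite{SVE18} uses the modified scalar product of Dolbeault, Mouhot and Schmeiser~\cite{DMS15} and their coercivity estimate at each value of~$z$. That scalar product contains the resolvent of an elliptic operator depending on $z$. Its commutators with $\nabla_z$ must therefore be bounded, and each part of the slow generator must be estimated in the new geometry.

The purpose of this note is to show that these steps can be dropped. The force enters the inertial Fokker--Planck equation only through the term $\nabla_qU\cdot\nabla_p f$, and $\nabla_p f$ is exactly what the plain $L^2$ energy estimate controls. The force can thus be treated as a source term, although it is not small. What remains is the dynamics with $U=0$, in which the fast and slow variables are independent and mixing in $q$ follows from a Gaussian computation.

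The theorem is stated in Sec.~\ref{sec:main}, where we also indicate the origin of the ingredients. It is proved in Sec.~\ref{sec:proof}.

\section{Set-up and main result}
\label{sec:main}

The assumptions are those of~\cite{SVE18}: $\cD_q=(L\mathbb{T})^d$, $\cD_z=\mathbb{T}^n$, and $U$ is smooth. We write $x=q$ in the overdamped case and $x=(q,p)\in\cD_q\times\R^d$ in the inertial case, and denote by $\cE$ the space of pairs $(x,z)$. The generator is
\[
\sL_\delta=\delta^{-1}\cL_0+\cL_1,\qquad \cL_1=-\nabla_zU\cdot\nabla_z+\bar\beta^{-1}\Delta_z,
\]
where $\cL_0=-\nabla_qU\cdot\nabla_q+\beta^{-1}\Delta_q$ for~\eqref{eq:overdamped}, and
\[
\cL_0=M^{-1}p\cdot\nabla_q-\nabla_qU\cdot\nabla_p+\cL_{\rm OU},\qquad
\cL_{\rm OU}=\gamma\left(-M^{-1}p\cdot\nabla_p+\beta^{-1}\Delta_p\right)
\]
for~\eqref{eq:inertial}. The generator of~\eqref{eq:limit} is $\cA=-\nabla A\cdot\nabla_z+\bar\beta^{-1}\Delta_z$.

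We add a constant to $U$ so that the invariant measure $\onuref(dz)=\rme^{-\bar\beta A(z)}dz$ of~\eqref{eq:limit} has mass one. Let $\kappa$ be the centered Gaussian law on $\R^d$ with covariance $M/\beta$. Set $\mu=dq\,dz$ in the overdamped case and $\mu=dq\,\kappa(dp)\,dz$ in the inertial case. The reference probability measure is
\[
\nuref=\rho\,\mu,\qquad \rho(q,z)=\rme^{-\beta(U(q,z)-A(z))}\,\rme^{-\bar\beta A(z)},
\]
and its marginal in $z$ is $\onuref$. Unless another measure is indicated, the norm $\|\cdot\|$, the scalar product $\langle\cdot,\cdot\rangle$, adjoints and means refer to $L^2(\nuref)$.

Densities with respect to $\nuref$ evolve by the semigroup $\rme^{t\sL_\delta^*}$, which preserves positivity and means, and is a contraction on $L^1(\nuref)$. It is classical that, for fixed $\delta$, each dynamics has a unique invariant probability measure $\nu_\delta$, with a smooth density~\cite[Section~2.4]{LS16}. We set $h_\delta=d\nu_\delta/d\nuref$. This fact serves only to identify the limit constructed below.

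\subsection{Exponential convergence of the law}

Let $R>0$ be the constant in the Poincar\'e inequality
\begin{equation}
\label{eq:Poincare}
R\,\|\phi\|_{L^2(\onuref)}\leq\|\nabla_z\phi\|_{L^2(\onuref)}
\quad\text{for all }\phi\in H^1(\cD_z)\text{ with }\int_{\cD_z}\phi\,d\onuref=0,
\end{equation}
and let $\lambda=R^2/\bar\beta$ be the corresponding convergence rate of~\eqref{eq:limit}.

\begin{theorem}[Uniform exponential convergence]
\label{thm:main}
There is $K\geq1$ with the following property. If $0<\varepsilon\leq\lambda/2$ and $0<\delta\leq\varepsilon/K$, then $h_\delta\in L^2(\nuref)$ and, for all $f\in L^2(\nuref)$ and $t\geq0$,
\begin{equation}
\label{eq:main}
\left\|\rme^{t\sL_\delta^*}f-\left({\textstyle\int_\cE}f\,d\nuref\right)h_\delta\right\|
\leq c\,\rme^{-(\lambda-\varepsilon)t}\left\|f-\left({\textstyle\int_\cE}f\,d\nuref\right)h_\delta\right\|,
\end{equation}
where $c=1$ for the overdamped dynamics and $c=\sqrt{1+K\delta/\varepsilon}\leq\sqrt2$ for the inertial dynamics.
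\end{theorem}

This contains the whole of~\cite[Theorem~1]{SVE18}. In the notation used there, one takes $\delta_*=\lambda/(2K)$ and, for any $\varepsilon>0$, $\delta_\varepsilon=\min(\varepsilon,\lambda/2)/K$, with $c_\varepsilon=1$ in the overdamped case and $c_\varepsilon=\sqrt2$ in the inertial case. In addition, the choice $\varepsilon=K\delta$ gives the rate $\lambda-K\delta$ for all $\delta\leq\delta_*$.

Several ingredients of the proof have a history. The reference measure, the splitting of a function by conditioning on $z$, and the identities~\eqref{eq:derivative} and~\eqref{eq:centering} come from~\cite{SVE18}; we rederive the identities. Recovering the missing coercivity after integration in time is the principle of~\cite{AAMN24,CLW23,DHHM22}, and of~\cite{Dietert23} out of equilibrium, where it is implemented through space-time Poincar\'e or divergence inequalities. For recent simplifications of $L^2$ hypocoercivity, formulated with respect to the invariant measure, see~\cite{EL26,FLL26}. We use instead the detectability argument of control theory~\cite{Wonham68,Zabczyk76}, in which a generator is written as a stable one plus a term controlled by the dissipation. The Gaussian solution of the force-free dynamics is classical~\cite{Chandrasekhar43}, and Duhamel's formula around such dynamics is a standard tool, see for instance~\cite{BGNW26}.

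\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout, $0<\delta\leq\varepsilon\leq\lambda/2$, and $C$ denotes constants that do not depend on $\delta$, $\varepsilon$, time, or the functions being estimated. It suffices to consider real-valued $f$.

We first compute the adjoints. In both cases,
\[
\cL_1^*f=\rho^{-1}\operatorname{div}_z\left(\rho f\,\nabla_zU+\bar\beta^{-1}\nabla_z(\rho f)\right)
=\bar\beta^{-1}\Delta_zf+b\cdot\nabla_zf+gf,
\]
where $b$ and $g=\cL_1^*\bone$ are smooth functions of $(q,z)$, hence bounded. In the overdamped case $\cL_0^*=\cL_0$. In the inertial case the Hamiltonian part changes sign, so that
\[
\cL_0^*=\cK+\nabla_qU\cdot\nabla_p,\qquad \cK=-M^{-1}p\cdot\nabla_q+\cL_{\rm OU}.
\]

Computations are done in the space $\sC$ of smooth functions on $\cE$ that are bounded together with all their derivatives. The evolution equations below have constant diffusion coefficients, and their zeroth order coefficients and the gradients of their drifts belong to $\sC$. For data in $\sC$, the Feynman--Kac formula, differentiated in the starting point, thus provides classical solutions whose space derivatives of every order are bounded on bounded time intervals. Since $\kappa$ is Gaussian, this justifies the integrations by parts and differentiations in time. In particular, the solution of $\partial_tf=\sL_\delta^*f$ obtained in this way is $\rme^{t\sL_\delta^*}f(0)$, because $s\mapsto\langle f(s),\rme^{(t-s)\sL_\delta}\varphi\rangle$ is constant for $\varphi\in\sC$.

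Let $\Pi_z$ be the conditional expectation given $z$ under $\nuref$, that is, the orthogonal projector onto functions of $z$, and write $f^\perp=f-\Pi_zf$. Let $\Pi_z^0$ be the corresponding projector in $L^2(\mu)$. As $\rho$ and $1/\rho$ are bounded, the norms of $L^2(\nuref)$ and $L^2(\mu)$ are equivalent, and
\begin{equation}
\label{eq:flat}
\|f^\perp\|\leq\|f-\Pi_z^0f\|\leq C\|f-\Pi_z^0f\|_{L^2(\mu)}.
\end{equation}
Finally, set $D=\beta^{-1/2}\nabla_q$ in the overdamped case and $D=(\gamma/\beta)^{1/2}\nabla_p$ in the inertial case, and define the dissipation
\[
\cI(f)=\frac1\delta\|Df\|^2+\frac{\varepsilon}{2R^2}\|\nabla_zf\|^2+\frac\varepsilon4\|f\|^2.
\]
The first lemma says that $f^\perp$ is the only obstruction to decay at rate $\lambda-\varepsilon$.

\begin{lemma}
\label{lem:energy}
For every $f\in\sC$ with mean zero,
\begin{equation}
\label{eq:energy}
\langle\sL_\delta^*f,f\rangle+(\lambda-\varepsilon)\|f\|^2+\cI(f)\leq\frac C\varepsilon\|f^\perp\|^2.
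\end{equation}
\end{lemma}

\begin{proof}
Integrate the identity
\[
\tfrac12\sL_\delta(f^2)=f\sL_\delta f+\delta^{-1}|Df|^2+\bar\beta^{-1}|\nabla_zf|^2
\]
against $\nuref$. Since $\sL_\delta^*\bone=g$ and $\bar\beta^{-1}=\lambda/R^2$, the left-hand side of~\eqref{eq:energy} equals
\begin{equation}
\label{eq:lhs}
\left(\lambda-\frac\varepsilon2\right)\left(\|f\|^2-R^{-2}\|\nabla_zf\|^2\right)+\frac12\langle g,f^2\rangle-\frac\varepsilon4\|f\|^2.
\end{equation}
By Young's inequality, it is enough to bound the first two terms from above by $C\|f\|\,\|f^\perp\|$.

The function $w=\nabla_zU-\nabla A$ is bounded, and $\Pi_zw=0$ by the definition of $A$. Differentiating the conditional density $\rme^{-\beta(U-A)}$ gives
\begin{equation}
\label{eq:derivative}
\nabla_z\Pi_zf=\Pi_z\nabla_zf-\beta\,\Pi_z(wf)=\Pi_z\nabla_zf-\beta\,\Pi_z(wf^\perp).
\end{equation}
Hence, by~\eqref{eq:Poincare} applied to $\Pi_zf$,
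\[
\|f\|\leq\|\Pi_zf\|+\|f^\perp\|\leq R^{-1}\|\nabla_zf\|+C\|f^\perp\|.
\]
The inequality $r^2-s^2\leq2r(r-s)$, with $r=\|f\|$ and $s=R^{-1}\|\nabla_zf\|$, now bounds the first term of~\eqref{eq:lhs}.

For any smooth function $\phi$ of $z$, the relation $\Pi_zw=0$ gives $\Pi_z\cL_1\phi=\cA\phi$. Thus $\langle g,\phi\rangle=\int\cL_1\phi\,d\nuref=\int\cA\phi\,d\onuref=0$, which means that
\begin{equation}
\label{eq:centering}
\Pi_zg=0.
\end{equation}
This bounds the second term:
\[
\langle g,f^2\rangle=\left\langle g,f^2-(\Pi_zf)^2\right\rangle=\left\langle g,(f+\Pi_zf)f^\perp\right\rangle\leq2\|g\|_{L^\infty}\|f\|\,\|f^\perp\|.\qedhere
\]
\end{proof}

The second lemma is needed only in the inertial case. It concerns the force-free semigroup
\[
S_t=\rme^{t\cK/\delta}\,\rme^{t\Delta_z/\bar\beta},
\]
whose two factors commute, since the first involves only $(q,p)$ and the second only $z$. Its proof is given in Sec.~\ref{sec:free}.

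\begin{lemma}
\label{lem:free}
There is $a>0$, independent of $\delta$, such that $\|(S_t\varphi)^\perp\|\leq C\rme^{-at/\delta}\|\varphi\|$ for all $\varphi\in\sC$ and $t\geq0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\sC$ have mean zero, and set $u(t)=\rme^{(\lambda-\varepsilon)t}\rme^{t\sL_\delta^*}f$, which also has mean zero. Applying Lemma~\ref{lem:energy} to $u(t)$ and integrating in time, we get for all $T\geq0$
\begin{equation}
\label{eq:integrated}
\|u(T)\|^2+2\int_0^T\cI(u)\,dt\leq\|f\|^2+\frac C\varepsilon\int_0^T\|u^\perp\|^2\,dt.
\end{equation}

\smallskip\noindent\emph{Overdamped dynamics.}
By~\eqref{eq:flat} and the Poincar\'e inequality for the Lebesgue measure on $\cD_q$, we have $\|u^\perp\|^2\leq C\|Du\|^2\leq C\delta\,\cI(u)$. If $K$ is large enough and $\delta\leq\varepsilon/K$, the last term of~\eqref{eq:integrated} is absorbed by the left-hand side, and $\|u(T)\|\leq\|f\|$.

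\smallskip\noindent\emph{Inertial dynamics.}
The function $u$ solves
\[
\partial_tu=\left(\delta^{-1}\cK+\bar\beta^{-1}\Delta_z\right)u+F,
\]
with the source term
\[
F=\delta^{-1}\nabla_qU\cdot\nabla_pu+b\cdot\nabla_zu+(g+\lambda-\varepsilon)u.
\]
Since $\delta\leq\varepsilon$, the dissipation controls the source:
\begin{equation}
\label{eq:source}
\|F\|^2\leq C\left(\delta^{-2}\|Du\|^2+\|\nabla_zu\|^2+\|u\|^2\right)\leq C\delta^{-1}\cI(u).
\end{equation}
Duhamel's formula $u(t)=S_tf+\int_0^tS_{t-s}F(s)\,ds$ and Lemma~\ref{lem:free} give
\[
\|u(t)^\perp\|\leq C\rme^{-at/\delta}\|f\|+C\int_0^t\rme^{-a(t-s)/\delta}\|F(s)\|\,ds.
\]
The kernel $\rme^{-at/\delta}$ has integral $\delta/a$ over $\R_+$. By Young's convolution inequality and~\eqref{eq:source},
\[
\int_0^T\|u^\perp\|^2\,dt\leq C\delta\|f\|^2+C\delta^2\int_0^T\|F\|^2\,dt
\leq C\delta\left(\|f\|^2+\int_0^T\cI(u)\,dt\right).
\]
Inserting this in~\eqref{eq:integrated}, we obtain for some constant $K\geq1$
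\[
\|u(T)\|^2+\left(2-\frac{K\delta}{\varepsilon}\right)\int_0^T\cI(u)\,dt\leq\left(1+\frac{K\delta}{\varepsilon}\right)\|f\|^2.
\]
The second term on the left is nonnegative when $\delta\leq\varepsilon/K$.

\smallskip\noindent\emph{Conclusion.}
In both cases, for $\delta\leq\varepsilon/K$ and $c$ as in the statement, we have proved
\begin{equation}
\label{eq:decay}
\left\|\rme^{t\sL_\delta^*}f\right\|\leq c\,\rme^{-(\lambda-\varepsilon)t}\|f\|.
\end{equation}
By density this holds for all $f\in L^2(\nuref)$ with mean zero. In particular, for each fixed $s\geq0$,
\[
\rme^{(j+s)\sL_\delta^*}\bone-\rme^{j\sL_\delta^*}\bone=\rme^{j\sL_\delta^*}\left(\rme^{s\sL_\delta^*}\bone-\bone\right)
\]
tends to zero exponentially fast in $L^2(\nuref)$ as the integer $j$ tends to infinity. The case $s=1$ shows that the probability densities $\rme^{j\sL_\delta^*}\bone$ converge in $L^2(\nuref)$, and the general case shows that their limit is invariant. This limit is therefore $h_\delta$, so $h_\delta\in L^2(\nuref)$. Applying~\eqref{eq:decay} to $f-(\int_\cE f\,d\nuref)h_\delta$ gives~\eqref{eq:main}.
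\end{proof}

\begin{remark}
The comparison between $\nuref$ and $\mu$ makes $K$ depend on $\max\rho/\min\rho$, and no sharpness is claimed for this constant. The comparison is used only to estimate $u^\perp$, which is why it leaves the leading rate $\lambda$ intact.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:free}}
\label{sec:free}

Set $\Gamma=\gamma M^{-1}$ and $\sigma=\sqrt{2\gamma/\beta}$. The operator $\cK$ generates the process
\[
dq_t=-M^{-1}p_t\,dt,\qquad dp_t=-\Gamma p_t\,dt+\sigma\,dW_t,
\]
which leaves $dq\,\kappa(dp)$ invariant. Hence $\rme^{t\cK}$ is a contraction semigroup on the space $H$ of functions in $L^2(dq\,\kappa(dp))$ with zero integral. It suffices to show that $\rme^{\cK}$ has norm at most some $\theta\in(0,1)$ on $H$. Indeed, $S_t$ commutes with $\Pi_z^0$ and the heat semigroup in $z$ is a contraction on $L^2(\mu)$, so~\eqref{eq:flat} then gives
\[
\|(S_t\varphi)^\perp\|\leq C\left\|S_t(\varphi-\Pi_z^0\varphi)\right\|_{L^2(\mu)}\leq C\,\theta^{\lfloor t/\delta\rfloor}\|\varphi\|.
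\]

Let $p_0$ have law $\kappa$ and be independent of $W$, and let $\xi=-\int_0^1M^{-1}p_s\,ds$ be the displacement in $q$ at time one. Then
\[
p_1=\rme^{-\Gamma}p_0+\sigma\int_0^1\rme^{-(1-s)\Gamma}\,dW_s,\qquad \gamma\xi=p_1-p_0-\sigma W_1.
\]
The Gaussian vector $(p_0,p_1,W_1)$ is nondegenerate. To see this, suppose that $v_0\cdot p_0+v_1\cdot p_1+v_2\cdot W_1=0$ almost surely. It\^o's isometry gives $\sigma\rme^{-(1-s)\Gamma}v_1+v_2=0$ for $s\in[0,1]$. Differentiating in $s$ yields $v_1=0$, and then $v_2=v_0=0$. Thus $(p_0,p_1,\xi)$ is nondegenerate as well. Conditionally on $(p_0,p_1)$, the vector $\xi$ is therefore Gaussian with a fixed positive definite covariance $\Sigma$, and
\[
\left|\mathbb{E}\left[\rme^{\rmi k\cdot\xi}\,\middle|\,p_0,p_1\right]\right|=\rme^{-k\cdot\Sigma k/2}.
\]

For $k\in(2\pi/L)\mathbb{Z}^d$, the operator $\rme^{\cK}$ maps $\rme^{\rmi k\cdot q}\phi(p)$ to $\rme^{\rmi k\cdot q}(P_k\phi)(p)$, where
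\[
(P_k\phi)(p_0)=\mathbb{E}\left[\rme^{\rmi k\cdot\xi}\phi(p_1)\,\middle|\,p_0\right].
\]
Conditioning first on $(p_0,p_1)$ shows that $|P_k\phi|\leq\rme^{-k\cdot\Sigma k/2}P_0|\phi|$. Since $P_0=\rme^{\cL_{\rm OU}}$ is a contraction on $L^2(\kappa)$, the operators $P_k$ with $k\neq0$ have norms bounded by a common constant less than one. The mode $k=0$ of a function in $H$ has mean zero under $\kappa$, and on such functions $P_0$ has norm less than one by the Gaussian Poincar\'e inequality. Parseval's identity in $q$ now provides the required $\theta$. \qed

\end{document}
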